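\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sol}{\mathrm{Sol}_3}
\newcommand{\Nil}{\mathrm{Nil}_3}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\LARGE Existence and uniqueness of catenoids in $\Sol$\\[2mm] and in the unimodular semidirect products}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that Desmonts' catenoids are the only properly embedded minimal annuli in $\Sol$ that meet some horizontal plane in a compact set. Apart from horizontal planes, the same conclusion holds for surfaces of finite topology which have genus zero or two ends. The result in genus zero is valid for every left-invariant metric on $\Sol$, $\Nil$ and $\widetilde{E(2)}$, where all the catenoids are given by one formula. The main step is an analogue of Collin's theorem: a properly embedded minimal annular end in a horizontal half-space is asymptotic to a plane or to a catenoid.
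\end{abstract}

\section{Introduction}

This paper classifies the catenoids of the metric Lie groups $X_A=\R^2\rtimes_A\R$, where $A$ is a matrix of trace zero. These spaces are the groups $\Sol$, $\Nil$, $\widetilde{E(2)}$ and $\R^3$ with an arbitrary left-invariant metric (see \cite{MP}). Each of them is foliated by flat minimal planes, the cosets of $\R^2$, which we call \emph{horizontal}.

In $\R^3$, Nitsche \cite{Ni} conjectured that a minimal surface meeting each horizontal plane in a Jordan curve is a catenoid. This was settled by Collin \cite{Co}, who determined the asymptotic behaviour of annular ends; another proof is due to Colding and Minicozzi \cite{CM}. With the theorems of L\'opez and Ros \cite{LR} and of Schoen \cite{Sc}, it follows that the catenoid is the only non-flat properly embedded minimal surface of finite topology having either two ends, or genus zero and several ends.

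Minimal annuli with convex sections were constructed by Daniel and Hauswirth in $\Nil$ \cite{DH} (our horizontal planes are vertical in their terminology), by Desmonts in $\Sol$ with its standard metric \cite{De}, and by Zang in $\widetilde{E(2)}$ \cite{Za}. Recently, Del Prete, Manzano and Santiago \cite{DMS} characterized a limit of Desmonts' annuli among entire graphs. We know of no uniqueness theorem for the annuli themselves in any of these three groups.

Our construction uses the separation of variables of \cite{DH,De,Za}; its only new examples are those for the non-standard metrics on $\Sol$. The main work lies in the study of an arbitrary embedded end, whose conformal type is unknown and whose height function is not harmonic. We blow the end up at points where its sections are widest, in the spirit of the Wiman--Valiron method (see \cite{Ha}). The limit wraps around the end of a catenoid, and embeddedness forces the sections to close up after one turn. A maximum principle for the Gauss map then controls the whole end, and also gives the uniqueness of annuli. For other topologies we adapt the deformation of L\'opez and Ros and Schoen's use of the Alexandrov reflection.

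Section 2 describes the spaces $X_A$, and Section 3 the Gauss map. The catenoids are constructed in Section 4. Annular ends are studied in Section 5, and uniqueness is proved in Section 6. In the following statement, $\kappa\ge0$ is the largest real part of an eigenvalue of $A$. Translations are always left translations.

\begin{theo*}
Each space $X_A$ contains a family $(\Cat_c)_{c>\kappa}$ of properly embedded minimal annuli, called \emph{catenoids}, with the following properties.
\begin{enumerate}
\item The annulus $\Cat_c$ is conformally equivalent to $\C\setminus\{0\}$. Its section at height $t$ is a closed strictly convex curve, of diameter comparable to $e^{c|t|}$. It is invariant by the rotations of angle $\pi$ around three orthogonal axes.
\item Every properly embedded minimal annular end contained in a horizontal half-space is conformally a punctured disk. It is asymptotic to a horizontal plane or to an end of a translate of some $\Cat_c$.
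\item Let $\Sigma$ be a connected properly embedded minimal surface of finite topology, other than a horizontal plane, whose intersection with some horizontal plane is compact. If $\Sigma$ has genus zero, then it is a translate of some $\Cat_c$.
\item In $\Sol$ with its standard metric, the conclusion of item 3 holds in any genus provided $\Sigma$ has two ends.
\end{enumerate}
\end{theo*}

The hypothesis of a compact section cannot be removed from item 3, because $\Nil$ contains rotational minimal annuli of hyperbolic conformal type (see \cite{DH}). We do not decide whether $\Sol$ contains properly embedded minimal annuli with no compact section, nor whether item 4 holds for the metrics which have no reflections.

\section{The Lie groups $X_A$}

We identify $\R^2$ with $\C$. After a rotation, a real-linear map of trace zero has the form
\[
A\zeta=ib\zeta+a\bar\zeta,\qquad a,b\in\R .
\]
Then $A^2=a^2-b^2$, $\kappa=\sqrt{\max(a^2-b^2,0)}$ and $|e^{tA}|\le C(1+|t|)e^{\kappa|t|}$. We set $a_0=|a|+1$. The letter $C$ denotes constants which may change from line to line.

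\begin{defin}
The group $X_A$ is $\C\times\R$ with the law $(p,h)*(p',h')=(p+e^{hA}p',h+h')$ and the left-invariant metric $|\omega|^2+dh^2$, where $\omega=e^{-hA}dp$.
\end{defin}

The standard $\Sol$ is the case $a=-1$, $b=0$, with $(p,h)=(x_1+ix_2,x_3)$. We shall often use the coordinate
\[
q=e^{-hA}p,\qquad\text{for which}\qquad \omega=dq+Aq\,dh .
\]
It is a Euclidean coordinate on each horizontal plane. Vertical translations preserve $q$, and the horizontal translation by $d\in\C$ adds $e^{-hA}d$ to $q$. The map $(p,h)\mapsto(p,-h)$ is an isometry $X_A\to X_{-A}$. The dilation $(p,h)\mapsto(Np,Nh)$ is a homothety $X_A\to X_{A/N}$.

A conformal immersion is minimal if and only if it is harmonic. Let $\nu=(\nu_H,\nu_3)$ be its unit normal in the coframe $(\omega,dh)$, so that $|\nu_H|=|\nabla h|$. Since $ie^{-hA^T}=e^{hA}i$, the Euler--Lagrange equations of the energy are
\begin{equation}\label{harm}
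d\big(e^{hA}\,i{*\omega}\big)=0,\qquad \Delta h=\ip{A\nu_H}{\nu_H},
\end{equation}
where $*du=dv$ in a conformal coordinate $z=u+iv$. In particular
\begin{equation}\label{lap}
|\Delta h|\le a_0|\nabla h|^2 .
\end{equation}
Thus $e^{\pm a_0h}$ are subharmonic, and $h$ satisfies the strong maximum principle.

The proof of the next proposition imitates the universal superharmonic functions of \cite{CKMR}. Its last item is the known half-space theorem \cite{HM,DH,DMR,Ma}.

\begin{prop}\label{slab}
Let $M$ be a connected properly immersed minimal surface with compact, possibly empty, boundary.
\begin{enumerate}
\item Where $|q|\ge1$, the function $\psi=\log|q|$ satisfies $|\Delta\psi|\le C|\nabla h|(|\nabla h|+|\nabla\psi|)$.
\item A bounded continuous subharmonic function $w\ge0$ which vanishes outside a horizontal slab attains its maximum.
\item If $\partial M=\emptyset$ and $h$ is bounded on one side, then $h$ is constant.
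\end{enumerate}
\end{prop}

\begin{proof}
Put $\varepsilon=|\nabla h|$ and $r=|q|$, and let $(e_1,e_2)$ be an orthonormal frame of $M$. With complex squares, $\sum\omega(e_i)^2=-\nu_H^2$, so $\sum dq(e_i)^2=O(r\varepsilon+r^2\varepsilon^2)$. By \eqref{harm}, $\operatorname{div}\omega=O(\varepsilon)$ and $\Delta q=O(\varepsilon+r\varepsilon^2)$. Hence
\[
\Delta\psi=\operatorname{Re}\Big(\frac{\Delta q}{q}-\frac{\sum dq(e_i)^2}{q^2}\Big)=O\Big(\frac\varepsilon r+\varepsilon^2\Big).
\]
The form $\ip{q/r}{\omega}$ has norm at least $1-\varepsilon$, so $1/r\le|\nabla\psi|+C\varepsilon$. This gives item 1.

By Young's inequality, $\Delta\log\psi\le C\varepsilon^2$ where $r\ge3$, whereas $\Delta e^{2a_0h}\ge2a_0^2e^{2a_0h}\varepsilon^2$. In a slab we can therefore choose constants $K,K'$ such that $\Xi=\log\psi-Ke^{2a_0h}+K'$ is positive, proper and superharmonic on $\{r\ge3\}$. Take $R\ge3$ with $\partial M\subset\{r<R\}$. The maximum principle for $w-\epsilon\,\Xi$, with $\epsilon\to0$, shows that the supremum of $w$ is attained on the compact part $\{r\le R\}$ of the slab. For item 3, assume that $h$ is bounded below and apply item 2 to $(e^{-a_0h}-e^{-a_0t})^+$ with $t>\inf h$.
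\end{proof}

A graph $h=H(q)$ has area element $F(q,\nabla H)$, where $F(q,\xi)^2=(1+\ip{Aq}{\xi})^2+|\xi|^2$. Since $F$ does not involve $H$, the difference of two minimal graphs satisfies the maximum principle.

\begin{defin}
A graph $h=H(q)$ over $\{|q|\ge R\}$ is \emph{tame} if $|q||\nabla H|$ is bounded and $1+\ip{Aq}{\nabla H}$ has a positive lower bound. Two tame graphs are \emph{asymptotic} if their difference tends to $0$ at infinity.
\end{defin}

Along a vertical geodesic $\{p=\text{const}\}$, the function $h-H(q)$ has derivative $1+\ip{Aq}{\nabla H}$. So the distance between asymptotic graphs tends to $0$.

\begin{prop}\label{infty}
Let $H_1,H_2$ be tame minimal graphs. If $H_1-H_2$ is bounded below and is positive on $\{|q|=R\}$, then it is positive everywhere.
\end{prop}

\begin{proof}
We have
\[
F^3F_{\xi\xi}(\zeta,\zeta)=\big|(1+\ip{Aq}{\xi})\zeta-\ip{Aq}{\zeta}\xi\big|^2+|\xi\wedge\zeta|^2 .
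\]
For $\xi$ between $\nabla H_1$ and $\nabla H_2$, the linear map of $\zeta$ in the first term is bounded, and its determinant $1+\ip{Aq}{\xi}$ is bounded away from $0$. Thus $H_1-H_2$ solves a uniformly elliptic equation in divergence form, without lower order terms. Let $m>0$ be its minimum on the boundary. Then $(m-H_1+H_2)^+$ is a bounded subsolution vanishing on the boundary. Caccioppoli's inequality with a logarithmic cut-off shows that it is zero.
\end{proof}

\section{The Gauss map}

On an oriented minimal surface, put $\omega^\pm=\frac12(\omega\pm i{*\omega})$. By \eqref{harm}, both forms $e^{hA}\omega^\pm$ are closed. In a conformal coordinate we write $\omega^+=\varphi\,dz$ and $\omega^-=\bar\chi\,d\bar z$. Then
\begin{equation}\label{phichi}
\varphi\chi=-h_z^2,\qquad |\varphi_{\bar z}|\le C|h_z||\varphi|,\qquad |\chi_{\bar z}|\le C|h_z||\chi| .
\end{equation}

We shall use the \emph{similarity principle} \cite{Ve}. If $|\Psi_{\bar z}|\le C|\Psi|$ on a disk, possibly punctured, then $\Psi=e^\xi\Phi$, where $\Phi$ is holomorphic and $\xi$ is H\"older continuous on the full disk, with norm bounded in terms of $C$ and of the disk. It applies to $h_z$ by \eqref{lap}. Hence, unless $h$ is constant, its critical points are isolated and have negative index.

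\begin{defin}
Where $dh\ne0$, we write $\nu=(n/\cosh s,-\tanh s)$, with $n=e^{i\theta}$ and $s\in\R$. The \emph{Gauss map} is $g=e^{s+i\theta}$.
\end{defin}

The vector $\tau=in$ is tangent to the horizontal sections. We orient the surface so that $\eta=*dh$ is positive on $\tau$. Then
\begin{equation}\label{omega}
\omega^\pm=\tfrac12e^{\pm s}(\pm n\,dh+\tau\eta),
\end{equation}
and the induced metric is $\cosh^2s\,(dh^2+\eta^2)$. For a function $w$ we write $dw=w_1dh+w_2\eta$. Finally we set
\[
\mu(\theta)=b+a\sin2\theta,\qquad\text{so that}\qquad \ip{An}{n}=\tfrac12\mu',\quad A\tau=-\mu n-\tfrac12\mu'\tau .
\]
The following is a form of the Weierstrass representations of \cite{IL,MP}.

\begin{prop}\label{weier}
On a minimal surface with $dh\ne0$,
\begin{equation}\label{S}
*ds=d\theta+\mu\,dh,\qquad d\eta=\tfrac12\mu'\,dh\wedge\eta .
\end{equation}
Conversely, if $(h,s,\theta)$ solves \eqref{S} on a simply connected Riemann surface and $dh\neq0$, then $dp=e^{hA}(\omega^++\omega^-)$ defines a conformal minimal immersion $(p,h)$.
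\end{prop}

\begin{proof}
Write $d\eta=\Lambda\,dh\wedge\eta$. Differentiating \eqref{omega} gives
\[
e^{-hA}d(e^{hA}\omega^\pm)=\tfrac12e^{\pm s}\Big(-(s_2+\theta_1+\mu)\,n+\big(\Lambda-\tfrac12\mu'\pm(s_1-\theta_2)\big)\tau\Big)dh\wedge\eta .
\]
Both expressions vanish exactly when $s_1=\theta_2$, $\theta_1=-s_2-\mu$ and $\Lambda=\mu'/2$. This is \eqref{S}, and the last equality is the second equation in \eqref{harm}.
\end{proof}

The system \eqref{S} is unchanged when a constant is added to $s$. Its first equation reads $g_{\bar z}=-i\mu h_{\bar z}g$.

Now consider compact minimal annuli $M_j\subset X_{A_j}$, with $A_j$ convergent, such that $dh\ne0$ and $h=\pm1$ on the two boundary curves. The universal cover of $M_j$ is conformally the strip $\{|u|\le1\}$, with $h=\pm1$ for $u=\pm1$ and deck group generated by $z\mapsto z+iL_j$. No bound on $L_j$ is assumed. Gradients on the strip are Euclidean.

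\begin{prop}\label{comp}
The following statements hold, with constants independent of $j$.
\begin{enumerate}
\item We have $|\nabla h|\le C$. In particular $\{|h|\le\frac12\}\subset\{|u|\le u_0\}$ for some $u_0<1$.
\item On each substrip $\{|u|\le u_0\}$ with $u_0<1$, we have $|\nabla h|\ge1/C$ and $\cosh s\le C\max_{M_j}|q|$.
\item Let $C_j\in\R$. If $s-C_j$ is locally bounded above in the open strip, uniformly in $j$, then along a subsequence it is either locally bounded or tends locally uniformly to $-\infty$. The same holds for $-s-C_j$.
\item If $s-C_j$ is locally bounded, a subsequence of $(h,s-C_j,\theta)$ converges smoothly in the open strip to a solution of \eqref{S} with $dh\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Extend $h$ to $\C$ by odd reflections. The extension is $C^{1,1}$ and satisfies $|h-u|\le2$ and \eqref{lap}, with a common $a_0$. Its gradient is doubly periodic. If $\max|\nabla h|$ were unbounded, we would rescale at a maximum point to make it equal to $1$, and subtract a constant from $h$. By $W^{2,r}$ estimates, we would get a $C^1$ limit on $\C$ which is bounded and non-constant, with $e^{a_0h}$ subharmonic. Liouville's theorem forbids this.

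By the similarity principle and Hurwitz's theorem, a locally bounded sequence of nowhere vanishing functions with $|\Psi_{\bar z}|\le C|\Psi|$ subconverges to a function which vanishes either nowhere or identically. For $\Psi=h_z$ the second case contradicts the boundary values of $h$. Since we may translate in $v$, this bounds $|\nabla h|$ from below. For $\Psi=e^{-C_j}g^{\pm1}$ we get item 3.

By \eqref{harm}, $p$ solves a linear system $\Delta p=B(\nabla p)$ whose coefficients are bounded by $C|\nabla h|$. So $|\nabla p|\le C\max|q|$ on substrips, and \eqref{omega} gives the bound on $\cosh s$. Item 4 follows from elliptic regularity for \eqref{S}.
\end{proof}

\section{Construction of the catenoids in $X_A$}

Let $c>\kappa$ and $\delta=c^2+b^2-a^2>0$. For a real parameter $\beta$, define functions of $\theta$ by
\[
D=\sqrt{c^2+\beta\mu-\mu^2},\qquad J=\frac{\mu-\beta}{c+D}.
\]
They satisfy
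\begin{equation}\label{id}
D^2=\delta+(\beta-2b)\mu+\tfrac14\mu'^2,\qquad \mu J=c-D,\qquad D\,\frac{dJ}{d\theta}=\tfrac12\mu'(1+J^2).
\end{equation}
The values of $\beta$ for which $D^2>0$ everywhere form an open interval $I$ containing $2b$. On $I$ we define the period
\[
\Pi(\beta)=\int_0^\pi\frac{\mu+cJ}{D}\,d\theta .
\]

\begin{prop}\label{period}
The function $\Pi$ has a unique zero $\beta\in I$, which depends smoothly on $(a,b,c)$. For this value of $\beta$ and for fixed $A$,
\[
\delta^{-2}\min_\theta\big(\delta+(\beta-2b)\mu\big)\longrightarrow+\infty\qquad\text{as } c\to\kappa .
\]
\end{prop}

\begin{proof}
We have $\Pi'=-\frac12\int_0^\pi(\mu^2+c^2)D^{-3}d\theta<0$, which gives uniqueness and smoothness. Changing the signs of $A$ and $\beta$ changes the sign of $\Pi$, so we may assume $b\ge0$. The integrand of $\Pi$ equals $(2\mu-\beta)/D-J$. For $\beta=2b$ the function $D$ is even and $\mu-b$ is odd, so
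\[
\Pi(2b)=b\int_0^\pi\frac{d\theta}{c+D}\in[0,\pi b/c].
\]
We thus look for a zero $\beta\ge2b$. Put $\mu_-=\min\mu=b-|a|$ and $\epsilon(\beta)=\delta+(\beta-2b)\mu_-$. We must show that $\epsilon/\delta^2\to\infty$ at this zero.

Assume $\mu_-\ge0$, so that $\kappa=0$. Then $[2b,\infty)\subset I$ and $J\to-\infty$ uniformly as $\beta\to\infty$, so the zero exists. If $\mu_-=0$, then $\epsilon/\delta^2=c^{-2}\to\infty$. If $\mu_->0$, then for each fixed $\beta>2b$ the period tends to $\int_0^\pi\mu(\beta\mu-\mu^2)^{-1/2}d\theta>0$ as $c\to0$. So the zero tends to $+\infty$, while $\delta$ stays bounded.

Assume $\mu_-<0$, so that $\kappa>0$. A number $\beta\ge2b$ belongs to $I$ if and only if $\epsilon(\beta)>0$. If $\mu(\theta_-)=\mu_-$, then $D^2\le\epsilon+C(\theta-\theta_-)^2$, uniformly for bounded $c$. Hence $-\Pi'\ge1/(C\epsilon)$, and integration gives
\[
\Pi(2b)-\Pi(\beta)\ge C^{-1}\log\big(\delta/\epsilon(\beta)\big).
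\]
So the zero exists and satisfies $\epsilon\ge\delta/C$. Since $\delta\to0$, we are done.
\end{proof}

From now on $\beta$ is this zero. Let $\sigma=\sigma_c$ be the $\pi$-periodic function with mean zero such that $\sigma'=-(\mu+cJ)/D$, and put
\[
k_0=\frac{D}{1+J^2}>0,\qquad U^\pm=\tfrac12(c\pm A)^{-1}(n\mp J\tau).
\]

\begin{theo}\label{cat}
The formula
\[
q=e^{ch+\sigma(\theta)}U^+(\theta)+e^{-ch-\sigma(\theta)}U^-(\theta),\qquad (h,\theta)\in\R\times\R/2\pi\mathbb Z,
\]
defines a properly embedded minimal annulus $\Cat_c$, on which $s=ch+\sigma(\theta)$ and $\theta_2=k_0(\theta)$. It has the properties in item 1 of the main theorem. Its section at height $t$ bounds the Minkowski sum
\[
K_t=e^{ct}B^++e^{-ct}B^-,
\]
where $B^\pm$ are the centrally symmetric strictly convex domains bounded by the curves $e^{\pm\sigma}U^\pm$. All the $K_t$ contain a disk centred at $0$ whose radius tends to $\infty$ as $c\to\kappa$.
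\end{theo}

\begin{proof}
Let $\theta(v)$ solve $d\theta/dv=D(\theta)$. On $\C$, put $h=u+\int^vJ\,dv$ and $s=ch+\sigma(\theta)$. Then $s_u=c$ and $s_v=-\mu$. The last two identities in \eqref{id} show that \eqref{S} holds. Moreover $\eta=dv-J\,du$, which gives $\theta_2=k_0$.

The closed forms $e^{hA}\omega^\pm$ are multiplied by $e^{t(A\pm c)}$ under the translation $u\mapsto u+t$. So they have the primitives
\[
(A\pm c)^{-1}e^{hA}\omega^\pm(\partial_u)=e^{hA}e^{\pm s}U^\pm .
\]
Proposition \ref{weier} now gives the stated minimal immersion. Increasing $\theta$ by $2\pi$ at fixed $h$ is a translation of $\C$, so the annulus is conformally $\C\setminus\{0\}$.

Restricting \eqref{omega} to a section gives $(e^{\pm\sigma}U^\pm)'=e^{\pm\sigma}\tau/(2k_0)$. These closed curves are therefore strictly convex, with outward normal $n$. They change sign under $\theta\mapsto\theta+\pi$. This describes the sections, proves that $\Cat_c$ is properly embedded, and shows that it is invariant by $(p,h)\mapsto(-p,h)$.

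The reflection $\mathsf r\zeta=i\bar\zeta$ anticommutes with $A$. Since $\mu(\frac\pi2-\theta)=\mu(\theta)$, we have $\sigma(\frac\pi2-\theta)=-\sigma(\theta)$ and $U^+(\frac\pi2-\theta)=\mathsf rU^-(\theta)$. So $\Cat_c$ is invariant by the rotations $(p,h)\mapsto(\pm\mathsf rp,-h)$.

Finally $(c\pm A)^{-1}=(c\mp A)/\delta$, whence $\ip{U^\pm}{n}=(D\mp\mu'/2)/(2\delta)$. By \eqref{id}, the support function of $K_t$ is at least
\[
2\sqrt{\ip{U^+}{n}\ip{U^-}{n}}=\delta^{-1}\sqrt{\delta+(\beta-2b)\mu},
\]
and we apply Proposition \ref{period}.
\end{proof}

\begin{rem}
In the standard $\Sol$ we have $\kappa=1$ and $\beta=0$, and $\Cat_c$ is a vertical translate of Desmonts' catenoid of parameter $\alpha=1/c$. In this case $\sigma$ is even, and $B^\pm$ are symmetric in both coordinate axes.
\end{rem}

Let $\|\cdot\|_c$ be the norm on $\C$ with unit ball $cB^+$. Both $\|\cdot\|_c$ and $\sigma_c$ depend only on $A/c$. They extend continuously to $c=\infty$ by $\|q\|_\infty=2|q|$ and $\sigma_\infty=0$. For later use we note that
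\begin{equation}\label{trans}
c+\ip{Aq}{\nabla\log\|q\|_c}>0\qquad(q\ne0).
\end{equation}
Indeed, at a positive multiple of $U^+(\theta)$ the left side equals $\ip{(c+A)U^+}{n}/\ip{U^+}{n}=1/(2\ip{U^+}{n})$.

The catenoids provide a maximum principle for the Gauss map.

\begin{prop}\label{max}
On a connected minimal surface with $dh\ne0$, the function
\[
f_c=s-ch-\sigma_c(\theta)
\]
has no interior local extremum unless it is constant. If it is constant, the surface lies in a translate of $\Cat_c$.
\end{prop}

\begin{proof}
Put $f=f_c$, $k=\theta_2$, $\ell=s_2$ and $\ell_0=k_0\sigma'$. By \eqref{S}, $f_1=k-c+\sigma'(\ell+\mu)$ and $f_2=\ell-\sigma'k$. Both vanish on $\Cat_c$, where $(k,\ell)=(k_0,\ell_0)$ and $\theta$ takes all values. Hence
\begin{equation}\label{grad}
f_1^2+f_2^2=(1+\sigma'^2)\big((k-k_0)^2+(\ell-\ell_0)^2\big).
\end{equation}
In the metric $dh^2+\eta^2$, the system \eqref{S} gives
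\[
\Delta s=-\mu'k,\qquad\Delta h=\tfrac12\mu',\qquad\Delta\theta=\mu'(\ell+\tfrac12\mu),\qquad|\nabla\theta|^2=k^2+(\ell+\mu)^2 .
\]
So $\Delta f$ is a smooth function of $(\theta,k,\ell)$. It vanishes at $(\theta,k_0,\ell_0)$, again because $f=0$ on $\Cat_c$. By \eqref{grad} we get $|\Delta f|\le C|\nabla f|$ locally, and Hopf's maximum principle applies.

If $f$ is constant, a vertical translation makes it zero, and $(k,\ell)=(k_0,\ell_0)$. Then $(h,\theta)$ are local coordinates, and
\begin{equation}\label{eta}
\eta=\big(d\theta+(\ell+\mu)\,dh\big)/k .
\end{equation}
By \eqref{omega}, $dp$ has the same expression in these coordinates as on $\Cat_c$.
\end{proof}

\section{Limits of annular ends}

In this section $E$ is a properly embedded minimal surface, diffeomorphic to $\mathbb S^1\times[0,\infty)$, contained in a horizontal half-space and not in a horizontal plane. Replacing $A$ by $-A$ and translating if necessary, we assume $E\subset\{h\ge0\}$. Propositions \ref{limit} and \ref{planar} and Theorem \ref{end} below prove item 2 of the main theorem.

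\begin{prop}\label{limit}
The function $h$ has a limit in $[0,\infty]$ at infinity. If the limit is finite, $E$ is conformally a punctured disk.
\end{prop}

\begin{proof}
The end is conformally $\{r<|z|\le1\}$ for some $r\ge0$, and $w=e^{-a_0h}\le1$ is subharmonic. Suppose $r>0$, and put $w_0=1-\log|z|/\log r$. For $\epsilon>0$, the subharmonic function $(w-w_0-\epsilon)^+$ vanishes on $\partial E$ and outside a slab. By Proposition \ref{slab} it is zero. So $w\le w_0$ and $h\to\infty$.

Suppose $r=0$. Then $w$ extends subharmonically, with $w(0)=\limsup_{z\to0}w$. If $w$ has no limit, choose $y$ with $\liminf w<y<w(0)$ which is a regular value of $w|_{\partial E}$. By the maximum principle for $h$, each component of $\{w<y\}$ meets $\partial E$ or accumulates at $0$. Only finitely many meet $\partial E$, so some component accumulates at $0$. But the upper limit of a subharmonic function along a connected set accumulating at $0$ is its value at $0$ \cite[Theorem 3.8.3]{Ra}. This gives $w(0)\le y$, a contradiction.
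\end{proof}

\subsection{The case of a finite limit}

\begin{prop}\label{planar}
Suppose that $h$ has a finite limit. For a suitable orientation and a coordinate $z$ centred at the puncture, there is an integer $j\ge0$ such that
\[
h_z\sim h_0z^j,\qquad\chi\sim\chi_0z^{-2},\qquad\varphi\sim\varphi_0z^{2j+2},
\]
with non-zero constants $h_0,\chi_0,\varphi_0$. Outside a compact set, $E$ is a tame graph asymptotic to a horizontal plane.
\end{prop}

\begin{proof}
We translate so that $h\to0$. The bounded subharmonic function $e^{2a_0h}$ has finite Riesz mass near $0$, so $\nabla h\in L^2$. Thus $h$ is a continuous $W^{1,2}$ function satisfying \eqref{lap} weakly on a full disk. Such a function is $C^1$ \cite{LU}. The similarity principle gives $h_z\sim h_0z^j$.

By Proposition \ref{slab}, $\psi=\log|q|$ solves an equation $\Delta\psi+\ip{B}{\nabla\psi}=B_0$ with $B$ and $B_0$ bounded, and $\psi\to+\infty$. Subtract a bounded solution defined on a full disk. What remains is a solution of the homogeneous equation which is positive near $0$. Such a solution is $O(\log1/|z|)$, by Harnack's inequality on circles and comparison with a radial subsolution (see \cite{GS}). So $|p|\le|z|^{-C}$ near $0$, and interior gradient estimates give bounds of the same kind for $\varphi$ and $\chi$.

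By \eqref{phichi} and the similarity principle, each of $\varphi,\chi$ is a meromorphic function times a continuous non-vanishing one. At most one of them has a pole, since $\varphi\chi=-h_z^2$. One of them does, since $p$ is unbounded. Reversing the orientation exchanges their roles, so we may assume $\chi\sim\chi_0z^{-m}$ with $m\ge1$. If $m=1$, then $dp$ would have a non-zero period. So $m\ge2$, and $q\sim\text{const}\cdot\bar z^{\,1-m}$ together with its first derivatives. Near infinity, $q$ is thus a covering map of degree $m-1$. Its sheets are disjoint, hence ordered by $h$, and so $m=2$. The resulting graph satisfies $|\nabla H|=O(|q|^{-2})$.
\end{proof}

\subsection{The case of an infinite limit}

Suppose now that $h\to\infty$. By the maximum principle, a regular level above $\partial E$ contains no curve bounding a disk, and no two curves bounding an annulus. So it is a single essential Jordan curve. Two such levels bound an annulus, which contains no critical point of $h$ because all indices are negative. After removing a compact set and translating, we may therefore assume that $dh\ne0$, that each section $E_t$, $t\ge0$, is a Jordan curve, and that $\partial E=E_0$. We choose $\nu$ so that $n$ is the outward normal of the sections, and put
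\[
R(t)=\max_{E_t}|q|,\qquad c_E=\limsup_{t\to\infty}\frac{\log R(t)}t .
\]
We first slide large catenoids around $E$, in the manner of \cite{HM}.

\begin{prop}\label{slow}
We have $c_E>\kappa$.
\end{prop}

\begin{proof}
Assume $c_E\le\kappa$. By Theorem \ref{cat}, we can fix $c>\kappa$ such that every $K_t$ contains the disk of radius $3R(0)$. For $T\in\R$ and $d\in\frac12K_T$, let
\[
W(d,T)=\{q-e^{-hA}d\in\operatorname{int}K_{h+T}\}.
\]
This region is bounded by a translate of $\Cat_c$, and it contains $E_0$. The parameters $(d,T)$ form a connected set. Consider those for which $E\subset W(d,T)$.

They include $(0,T)$ for large $T$, because $R(t)=o(e^{ct})$. They form an open set, because $R(t)+|e^{-tA}d|=o(e^{ct})$ locally uniformly in $d$. They form a closed set by the maximum principle. So $E\subset W(d,T)$ for all the parameters.

Take $T<0$ and a point $q$ of $E_{-T}$. Then $q\pm e^{TA}d\in K_0$ for every $d\in\frac12K_T$, and hence $\frac12e^{TA}K_T\subset K_0$. This is impossible as $T\to-\infty$, since $e^{TA}$ preserves area.
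\end{proof}

The next proposition is the place where embeddedness is essential.

\begin{prop}\label{key}
Let $\kappa<c'<c_E$. There are sequences $t_j\to\infty$, $N_j\to N\in[c',\infty]$ and $C_j\in\R$ such that
\[
s-N_j(h-t_j)-\sigma_N(\theta)-C_j\longrightarrow0
\]
uniformly on $E\cap\{|h-t_j|\le1/(2N_j)\}$.
\end{prop}

\begin{proof}
\emph{Step 1: choice of the points.} For $\epsilon,T>0$ and $0\le t<T$, put
\[
\Phi(t)=c't-\frac1\epsilon\log\Big(1-\frac tT\Big),\qquad\Phi'(t)=c'+\frac1{\epsilon(T-t)} .
\]
The function $\log\|q\|_{\Phi'(h)}-\Phi(h)$ attains a maximum on $E\cap\{h<T\}$. The norms $\|\cdot\|_c$, $c\in[c',\infty]$, are uniformly equivalent, and $\log R(t)-c't$ is unbounded above. So, for fixed $\epsilon$, this maximum tends to $\infty$ with $T$.

We can thus choose $\epsilon_j\to0$, $T_j$ and maximum points $x_j$ such that $|q(x_j)|\to\infty$. Then $t_j=h(x_j)\to\infty$. We may assume that $N_j=\Phi'(t_j)$ tends to some $N\in[c',\infty]$. Since $1/N_j\le\epsilon_j(T_j-t_j)$, we have $\Phi'/N_j\to1$ uniformly on $\{|t-t_j|\le1/N_j\}$.

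Translate $E\cap\{|h-t_j|\le1/N_j\}$ vertically by $-t_j$ and dilate it by $N_j$. We get an annulus $M_j\subset X_{A/N_j}$ as in Proposition \ref{comp}, with the same Gauss map. With $\rho_j=N_j\|q(x_j)\|_{N_j}\to\infty$, the maximality of $x_j$ gives
\begin{equation}\label{peak}
\|q\|_N\le(1+o(1))\,\rho_je^h\quad\text{on }M_j,
\end{equation}
with asymptotic equality at $x_j$.

\emph{Step 2: the limit.} Write $\tilde A=A/N$, with $\tilde A=0$ if $N=\infty$. For the moment, choose on $M_j$ the normal for which $s(x_j)\ge0$. Lift $x_j$ to a point $z_j$ on the real axis of the strip. By Proposition \ref{comp} and elliptic estimates, we may assume that $z_j$ tends to an interior point $z_\infty$, and that $(p/\rho_j,h)$ converges in $C^1_{\rm loc}$ to a map $(\tilde p,\tilde h)$ with $d\tilde h\ne0$. Put
\[
G(p,h)=\log\|e^{-h\tilde A}p\|_N-h .
\]
By \eqref{peak}, $G(\tilde p,\tilde h)\le0$, with equality at $z_\infty$. By \eqref{trans} for the pair $(\tilde A,1)$, we have $\partial_hG<0$. Hence $\tilde p$ is not constant.

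Both $s-\log\rho_j$ and $-s-\log\rho_j$ are locally bounded above. The second tends to $-\infty$ at $z_j$, hence locally uniformly, so $\omega^-/\rho_j\to0$. The first cannot tend to $-\infty$ as well, since $\tilde p$ is not constant. Thus $(h,s-\log\rho_j,\theta)$ subconverges smoothly to a solution $(\tilde h,\tilde s,\tilde\theta)$ of \eqref{S}, and
\begin{equation}\label{plus}
e^{-\tilde h\tilde A}d\tilde p=\tfrac12e^{\tilde s}(\tilde n\,d\tilde h+\tilde\tau\tilde\eta).
\end{equation}
This form is conformal and non-degenerate. So $\tilde p$ is a local diffeomorphism, and locally $\tilde h=H(\tilde p)$. By \eqref{plus}, the vector $\xi=e^{H\tilde A^T}\nabla H$ equals $2e^{-\tilde s}\tilde n$. The second equation of \eqref{S} becomes the quasilinear elliptic equation
\[
\operatorname{div}\big(e^{H\tilde A}e^{H\tilde A^T}\nabla H\big)=\ip{\tilde A\xi}{\xi}.
\]

The surface $\{G=0\}$ is parametrized by $q=e^{h+\sigma_N}U^+$, the first term in the formula for the catenoid $\Cat_1$ of $X_{\tilde A}$. It therefore satisfies \eqref{plus} with the Gauss map of that catenoid, and solves the same elliptic equation. By the strong maximum principle, the set where $G(\tilde p,\tilde h)=0$ is open and closed, so it is the whole open strip. Since $H$ determines $\xi$, we obtain
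\begin{equation}\label{model}
\tilde s=\tilde h+\sigma_N(\tilde\theta).
\end{equation}
By \eqref{grad}, $\tilde\theta_2=k_0(\tilde\theta)$, which has a positive lower bound.

\emph{Step 3: the sections close up.} The level curve $\{\tilde h=0\}$ through $z_\infty$ stays in a substrip on which $|\nabla\tilde h|$ is bounded above and below. So $\tilde\theta$ increases from $-\infty$ to $+\infty$ along it, and its image winds infinitely often, in both directions, around the convex curve $\{\|q\|_N=1\}$.

Put $\vartheta_j=\arg q(x_j)$. For large $j$, the level curve of $h$ through $z_j$ thus contains an arc on which $\vartheta=\arg q$ is a parameter, running over $[\vartheta_j-2\pi,\vartheta_j+2\pi]$. These arcs lie in a fixed compact part of the strip. Let $r(\vartheta)$ be the value of $\|q\|_{N_j}$ on the arc. By the choice of $x_j$, the function $r$ is maximal at $\vartheta_j$. Hence $r(\vartheta+2\pi)-r(\vartheta)$ is non-negative at $\vartheta_j-2\pi$ and non-positive at $\vartheta_j$, and it vanishes in between.

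So two distinct points of the arc have the same image in $X_{A/N_j}$. As $M_j$ is embedded, they differ by a deck transformation. It follows that $L_j$ is bounded, and the convergence in Step 2 is uniform on the whole of $M_j\cap\{|h|\le\frac12\}$. There $\theta_2>0$, so the sections are convex and the normal chosen in Step 2 is the outward one. The proposition now follows from \eqref{model}, with $C_j=\log\rho_j$.
\end{proof}

\begin{theo}\label{end}
The number $c=c_E$ is finite. The functions $t\mapsto\min_{E_t}f_c$ and $t\mapsto\max_{E_t}f_c$ are respectively non-decreasing and non-increasing, and they have a common limit $f_\infty$. For large $h$, the sections are strictly convex, $(h,\theta)$ are coordinates on $E$, and
\begin{equation}\label{expa}
q=e^{ch+f_\infty}\big(e^{\sigma_c(\theta)}U^+(\theta)+o(1)\big),
\end{equation}
where the error tends to $0$ with its first derivatives. The end is conformally a punctured disk. Outside a compact set it is a tame graph, asymptotic to an end of a vertical translate of $\Cat_c$.
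\end{theo}

\begin{proof}
For $\gamma>\kappa$, let $m_\gamma(t)$ and $M_\gamma(t)$ be the minimum and the maximum of $f_\gamma$ on $E_t$. By Proposition \ref{max},
\[
m_\gamma(t')\ge\min\big(m_\gamma(t),m_\gamma(t'')\big),\qquad M_\gamma(t')\le\max\big(M_\gamma(t),M_\gamma(t'')\big)\qquad(t<t'<t'').
\]
In particular, if $m_\gamma(t)>m_\gamma(t')$ for some $t<t'$, then $m_\gamma$ is non-increasing beyond $t'$. On the annuli of Proposition \ref{key},
\begin{equation}\label{window}
f_\gamma=(1-\gamma/N)\,N_j(h-t_j)+\sigma_N(\theta)-\sigma_\gamma(\theta)+C_j-\gamma t_j+o(1),
\end{equation}
and $\theta$ takes all values on each section.

If $\gamma<c_E$, choose $c'\in(\gamma,c_E)$. By \eqref{window}, $m_\gamma$ increases across these annuli. So $m_\gamma$ is non-decreasing on $[0,\infty)$. On the other hand $m_\gamma(1)-m_\gamma(0)\le C-\gamma$ for large $\gamma$, because $\sigma_\gamma\to0$. This proves that $c=c_E$ is finite.

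If $\gamma>c$, the estimate $\cosh s\le C\max_{|t-h|\le1}R(t)$ of Proposition \ref{comp} shows that $M_\gamma\to-\infty$. So $M_\gamma$ is non-increasing. Letting $\gamma\to c$ from both sides, we find that $m_c$ is non-decreasing and $M_c$ is non-increasing. In \eqref{window} with $\gamma=c$, this forces $N=c$. Thus $M_c(t_j)-m_c(t_j)\to0$, and $f_c$ has a limit $f_\infty$.

Apply Proposition \ref{comp} to the slabs of height $2$ centred at any divergent sequence of points of $E$. The function $f_c$ converges smoothly to a constant, so \eqref{grad} gives $k-k_0\to0$ and $\ell-\ell_0\to0$. Hence the high sections are strictly convex and $(h,\theta)$ are coordinates. By \eqref{eta}, the metric $dh^2+\eta^2$ is uniformly equivalent to $dh^2+d\theta^2$, which gives the conformal type.

By \eqref{omega} and \eqref{eta}, the function $Z=q-e^{ch+f_\infty+\sigma}U^+$ satisfies $dZ+AZ\,dh=o(e^{ch})$. Integrating along $\{\theta=\text{const}\}$ and using $c>\kappa$, we get $Z=o(e^{ch})$, and then $dZ=o(e^{ch})$. This is \eqref{expa}. It shows that $E$ is eventually a graph, with
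\[
cH=\log\big(c\|q\|_c\big)-f_\infty+o(1),\qquad c\nabla H=\nabla\log\|q\|_c+o(1/|q|).
\]
This graph is tame by \eqref{trans}. The upper end of the vertical translate of $\Cat_c$ on which $f_c=f_\infty$ has the same expansion.
\end{proof}

\section{Uniqueness of the catenoids}

Let $\Sigma$ be a connected properly embedded minimal surface of finite topology, other than a horizontal plane, with a compact horizontal section. Each end has a representative in a half-space, so Section 5 applies to it. We call the end \emph{planar} or \emph{catenoidal} according as the limit of $h$ is finite or infinite. By Proposition \ref{slab}, $h$ is unbounded above and below. If $\Sigma$ has two ends, then $h$ tends to $+\infty$ at one of them and to $-\infty$ at the other.

\subsection{The case of an annulus}

\begin{theo}\label{ann}
If $\Sigma$ is an annulus, it is a translate of some $\Cat_c$.
\end{theo}

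\begin{proof}
As in Section 5.2, $dh\ne0$ and all the sections are Jordan curves. We take the outward normal. The isometry $X_A\to X_{-A}$ changes the signs of $h$, $s$, $\sigma_c$ and $f_c$. By Theorem \ref{end}, there are therefore numbers $c_\pm>\kappa$ such that $f_{c_\pm}$ is bounded as $h\to\pm\infty$.

If $c_+\ne c_-$, take $c$ strictly between them. Then $f_c$ tends to the same infinite limit at both ends, contrary to Proposition \ref{max}. So $c_+=c_-=c$. Apply Theorem \ref{end} to all the ends $\{h\ge t_0\}$ and $\{h\le t_0\}$. It shows that the minimum of $f_c$ at height $t$ is both non-decreasing and non-increasing in $t$. Hence $f_c$ attains its minimum on $\Sigma$, and Proposition \ref{max} concludes the proof.
\end{proof}

\subsection{The case of genus zero}

The invariance of \eqref{S} under the addition of a constant to $s$ gives a L\'opez--Ros deformation in $X_A$. We use it following the scheme of \cite{LR,PR}.

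\begin{theo}
If $\Sigma$ has genus zero, it is a translate of some $\Cat_c$.
\end{theo}

\begin{proof}
\emph{Step 1: the deformation.} At each end, one of the closed forms $e^{hA}\omega^\pm$ is small. It is $O(|z|^2)$ at a planar end. At a catenoidal end it is $O(|h|e^{(\kappa-c)|h|})$ in the coordinates $(h,\theta)$. Its period around the end thus vanishes. So does the period of the other form, since their sum is $dp$. As $\Sigma$ has genus zero, we can write $p=P^++P^-$ with $dP^\pm=e^{hA}\omega^\pm$.

For $\lambda>0$, put
\[
x_\lambda=(\lambda P^++\lambda^{-1}P^-,\,h).
\]
Where $dh\neq0$, this replaces $s$ by $s+\log\lambda$. At a critical point of $h$, exactly one of $\varphi,\chi$ is non-zero. So $x_\lambda$ is a conformal minimal immersion.

At each end, the primitive of the small form is bounded. The coordinate $q$ of $x_\lambda$ is thus $\lambda^{\pm1}q$ plus an error which, with its first derivatives, is negligible in the expansions of Proposition \ref{planar} and Theorem \ref{end}. For $\lambda$ in a compact interval, it follows that $x_\lambda$ is proper and that its ends are tame graphs $H_i^\lambda$ over a fixed domain $\{|q|\ge R\}$. They depend continuously on $\lambda$, and each $H_i^\lambda-H_i^{\lambda'}$ is bounded.

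\emph{Step 2: every $x_\lambda$ is an embedding.} This holds for $\lambda=1$. Suppose that it holds for $\lambda_0$, so that the graphs $H_i^{\lambda_0}$ are ordered. For $\lambda$ close to $\lambda_0$, the compact part $\{|q|\le R\}$ stays embedded. The graphs stay ordered by Proposition \ref{infty}. So the condition is open.

Now let $x_{\lambda_0}$ be a limit of embeddings $x_\lambda$. Its local sheets do not cross, so by the maximum principle they are disjoint or coincide. Thus $x_{\lambda_0}$ is a finite covering of a properly embedded surface, which is two-sided. Along any loop in that surface, the sheets are ordered by the normal heights of a nearby embedding $x_\lambda$. The covering is therefore trivial, and it has degree one since $\Sigma$ is connected. So the condition is closed.

\emph{Step 3: there are no critical points of $h$ and no planar ends.} Otherwise take a coordinate $z$ centred at such a point or end, and translate so that $h\to0$ there. After possibly reversing the orientation,
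\[
h_z\sim h_0z^j,\qquad\chi\sim\chi_0z^{-m},\qquad\varphi\sim\varphi_0z^{2j+m},
\]
where either $m=0$ and $j\ge1$, or $m=2$ and $j\ge0$. Put $z=\epsilon\zeta$, $\lambda=\epsilon^{-j-m}$ and $r=2j+m+1$. As $\epsilon\to0$, and up to horizontal translations, $\epsilon^{-j-1}x_\lambda$ converges in $C^1_{\rm loc}(\C\setminus\{0\})$ to
\[
p=\frac{\varphi_0\zeta^r}{r}+\frac{\bar\chi_0\bar\zeta^{\,1-m}}{1-m},\qquad h=\frac{2\operatorname{Re}(h_0\zeta^{j+1})}{j+1}.
\]
The end $\zeta=\infty$ covers a large circle $\{|p|=\text{const}\}$ exactly $r$ times. Over this circle, the height is asymptotic to a multiple of $\cos\big((j+1)\vartheta/r+\text{const}\big)$, where $\vartheta=\arg p$. Since $0<(j+1)/r<1$, the difference between the heights at $\vartheta+2\pi$ and at $\vartheta$ changes sign. This persists for small $\epsilon$, so $x_\lambda$ is not injective, contrary to Step 2.

Thus $h$ is proper and has no critical points. So $\Sigma$ is an annulus, and Theorem \ref{ann} applies.
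\end{proof}

\subsection{The case of two ends in $\Sol$}

Here $A=\operatorname{diag}(-1,1)$, and the reflections in the planes $\{x_1=\lambda\}$ and $\{x_2=\lambda\}$ are isometries. We use the Alexandrov method as in \cite{Sc}, with a comparison of graphs in place of a fine expansion of the ends.

\begin{theo}
If $\Sigma\subset\Sol$ has two ends, it is a translate of some $\Cat_c$.
\end{theo}

\begin{proof}
The surface $\Sigma$ bounds a closed region $W$ whose sections $W_t$ are compact, and convex for large $|t|$. We take the normal pointing out of $W$. Say that $\mathcal P(\lambda,t)$ holds if the reflection in $\{x_1=\lambda\}$ maps $W_t\cap\{x_1>\lambda\}$ into $W_t$. For convex $W_t$ this means $\lambda\ge\alpha(t)$, where $\alpha(t)$ is the largest $x_1$-coordinate of the midpoint of a chord parallel to the $x_1$-axis.

We claim that, for large $T$, we have $\alpha(t)\le\alpha(T)$ for all $t\ge T$. By \eqref{expa}, the rescaled sections converge to a strictly convex domain which is symmetric in both axes. So $|e^{-TA}d|=o(e^{cT})$ for the vector $d=(\alpha(T),0)$. Since $c>1$, translating by $-d$ changes the error in \eqref{expa} by a term which is uniformly $C^1$-small on $\{h\ge T\}$ and tends to $0$ at infinity.

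After this translation, $\mathcal P(0,T)$ holds. The end $\{h\ge T\}$ is a graph $h=H(q)$ over the exterior of $W_T$, and $cH-\log\|q\|_c$ has a limit at infinity. Put $q^*=-\bar q$ and $\Omega=\{\operatorname{Re}q>0,\ q^*\notin W_T\}$. By $\mathcal P(0,T)$, both $H(q)$ and $H(q^*)$ are defined on $\Omega$, and they are minimal graphs. The difference $H(q)-H(q^*)$ is non-negative on $\partial\Omega$ and tends to $0$ at infinity. It is therefore non-negative on $\Omega$. This gives $\mathcal P(0,t)$ for all $t\ge T$, and proves the claim. The same argument applies to the lower end and to the direction $x_2$.

Fix a large $T$. Let $\lambda_0$ be the infimum of the numbers $\lambda$ such that $\mathcal P(\lambda',t)$ holds for all $\lambda'\ge\lambda$ and $|t|\le T$. It is finite. By the claim, $\mathcal P(\lambda,t)$ holds for all $\lambda\ge\lambda_0$ and all $t\in\R$. For such a $\lambda$, the maximum principle and Hopf's boundary lemma leave two possibilities:
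\begin{itemize}
\item the surface $\Sigma$ is symmetric with respect to $\{x_1=\lambda\}$;
\item the mirror image of $\Sigma\cap\{x_1>\lambda\}$ is disjoint from $\Sigma$, and the first component $\nu_1$ of the normal is positive on $\Sigma\cap\{x_1=\lambda\}$.
\end{itemize}
As $\Sigma\cap\{|h|\le T\}$ is compact, the second possibility at $\lambda_0$ would allow us to decrease $\lambda_0$. So the first holds at $\lambda_0$. It holds for no other $\lambda$, because the sections are compact. Hence $\nu_1$ has the sign of $x_1-\lambda_0$ on $\Sigma$. In the same way, $\nu_2$ has the sign of $x_2-\lambda_0'$ for some $\lambda_0'$.

A critical point of $h$ would lie on both planes of symmetry. Near it, $\Sigma$ would be a graph over the $(x_1,x_2)$-plane, and the signs of $\nu_1$ and $\nu_2$ would make the point a local extremum of $h$. This is impossible. Thus the proper function $h$ has no critical points, $\Sigma$ is an annulus, and Theorem \ref{ann} applies.
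\end{proof}

\end{document}
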